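\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathsf D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\title{A short proof of well-posedness for thick spray equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The thick spray equations couple a Vlasov equation to the compressible Navier--Stokes equations through the pressure and the volume fraction. Ertzbischoff and Han-Kwan proved that they are locally well-posed in Sobolev spaces for Penrose stable data. We give a short, self-contained proof of their theorem by one application of the contraction principle. The fluid density is eliminated algebraically, and the iteration is performed on the pressure, after inverting a single linear operator built from the initial data. The proof needs only the optimal form of the Penrose condition, and one derivative fewer on the initial fluid density.
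\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{System and notations}
Let $d\geq1$ and let $\T^d=\R^d/(2\pi\Z)^d$ carry the normalized Lebesgue measure. A thick spray is described by a distribution of particles $f(t,x,v)\geq0$ on $\T^d\times\R^d$, and by the density $\varrho(t,x)$ and the velocity $u(t,x)$ of a gas. They solve
\begin{equation}\label{TS}\tag{TS}
\left\{
\begin{aligned}
\partial_tf+v\cdot\nabla_xf+\dv_v\big[(u-v-\nabla_xp(\varrho))f\big]&=0,\\
\partial_t(\alpha\varrho)+\dv_x(\alpha\varrho u)&=0,\\
\partial_t(\alpha\varrho u)+\dv_x(\alpha\varrho u\otimes u)+\alpha\nabla_xp(\varrho)-\mathsf Lu&=j_f-\rho_fu,
\end{aligned}
\right.
\end{equation}
where
\[
\rho_f=\int_{\R^d}f\dd v,\qquad j_f=\int_{\R^d}vf\dd v,\qquad\alpha=1-\rho_f,\qquad\mathsf L=\Delta_x+\nabla_x\dv_x .
\]
The pressure law $p$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$. The difficulty is that the force $-\nabla_xp(\varrho)$ is one derivative less regular than $\rho_f$, so that energy estimates do not close.

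We write $H^j=H^j(\T^d)$, $L^a_TH^j=L^a(0,T;H^j)$, $\la v\ra=(1+|v|^2)^{1/2}$ and $\mathcal F_vg(\xi)=\int e^{-iv\cdot\xi}g\dd v$. For functions on the phase space we use the weighted norms
\[
\|g\|_{\HH^j_r}^2=\sum_{|\beta|\leq j}\big\|\la v\ra^r\partial^\beta_{x,v}g\big\|_{L^2}^2,
\qquad
|g|_{j,r}=\max_{|\beta|\leq j}\big\|\la v\ra^r\partial^\beta_{x,v}g\big\|_{L^\infty}.
\]

\subsection{Assumptions and main result}
\begin{defi}
Given $f(x,v)$ and $\varrho(x)$ with $\rho_f<1$ and $\varrho>0$, set, for $\operatorname{Re}z>0$ and $k\in\R^d\setminus\{0\}$,
\[
\mathcal P_{f,\varrho}(x,z,k)=\frac{p'(\varrho(x))\varrho(x)}{1-\rho_f(x)}\int_0^\infty e^{-zs}\,ik\cdot(\mathcal F_v\nabla_vf)(x,sk)\dd s .
\]
For $c>0$, the Penrose condition and the optimal Penrose condition of \cite{EHK} are, respectively,
\begin{align}
&\forall x\in\T^d,\qquad\inf_{z,k}\Big|1-\frac{\mathcal P_{f,\varrho}(x,z,k)}{1+|k|^2}\Big|>c,\label{P}\tag{\textbf{P}}\\
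&\forall x\in\T^d,\qquad\inf_{z,k}\big|1-\mathcal P_{f,\varrho}(x,z,k)\big|>c.\label{OP}\tag{\textbf{Opt-P}}
\end{align}
A subscript indicates the value of the constant.
\end{defi}

The function $\mathcal P_{f,\varrho}$ is unchanged when $(z,k)$ is replaced by $(\lambda z,\lambda k)$ with $\lambda>0$. Letting $\lambda\to0$ shows that $\eqref{P}_c$ implies $\eqref{OP}_{c'}$ for every $c'<c$.

\begin{thm}\label{main}
Let $m\geq2d+8$ be an integer and let $r\geq d+3$. Assume that
\begin{equation}\label{data}
f^\ini\in\HH^m_r,\quad\varrho^\ini\in H^m,\quad u^\ini\in H^m,\qquad f^\ini\geq0,\quad\rho_{f^\ini}<1,\quad\varrho^\ini>0,
\end{equation}
and that $(f^\ini,\varrho^\ini)$ satisfies $\eqref{P}_c$. Then, for some $T>0$, the system \eqref{TS} has exactly one solution with these data such that
\begin{equation}\label{class}
f\in\mathscr C([0,T];\HH^{m-1}_r),\qquad\varrho\in L^2_TH^m,\qquad u\in\mathscr C([0,T];H^m)\cap L^2_TH^{m+1}.
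\end{equation}
At every $t\in[0,T]$ it satisfies $f\geq0$, $\rho_f<1$, $\varrho>0$ and $\eqref{P}_{c/2}$.

Moreover, on an arbitrary interval $[0,T]$, two solutions in the class \eqref{class} with these data coincide if one of them satisfies $\rho_f<1$ and \eqref{P} at every time.

All these statements also hold with \eqref{OP} in place of \eqref{P}.
\end{thm}

The equations are understood in the sense of distributions. The initial condition on $\varrho$ is imposed through $\alpha\varrho$, which is continuous in time by the second equation.

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.5]{EHK}, with uniqueness in the sense of \cite[Remark 1.6]{EHK}. That theorem requires in addition $\varrho^\ini\in H^{m+1}$ and the monotonicity of $\varrho\mapsto\varrho p'(\varrho)$. Its pointwise bounds on the data are equivalent to the inequalities in \eqref{data}, because $\T^d$ is compact. The variants of \eqref{TS} studied in \cite[Sections 8--10]{EHK} are not considered here.
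\end{rem}

\begin{rem}
The sufficiency of \eqref{OP} is predicted in \cite[Remark 1.9]{EHK}, on the basis of a work of Carrapatoso, Han-Kwan and Rousset on singular Vlasov equations which we have not seen. Here it costs nothing, because the system is never regularized.
\end{rem}

\subsection{Overview on earlier work}
\subsubsection{Thick sprays}
The model goes back to O'Rourke \cite{ORo}, and its well-posedness was conjectured by Baranger and Desvillettes \cite{BD}. Linearized thick spray equations are studied in \cite{BDD,BDFG}. To our knowledge, the only proof of well-posedness for \eqref{TS} is that of Ertzbischoff and Han-Kwan \cite{EHK}, whose published version keeps the architecture of the preprint.

They regularize the force, solve the regularized system, and obtain uniform bounds by a bootstrap. The density $\varrho$ is estimated through a transport equation containing $\dv_x(j_f-\rho_fu)$. For this reason $m$ derivatives of the moments must be expanded with remainders in $L^2_TH^1$, which requires refined smoothing estimates for averaging operators. The resulting equation is factorized, its coefficients are extended to all times, and it is inverted by a semiclassical pseudodifferential calculus. Existence follows by compactness, and uniqueness by a further argument. The proof below does without all of these steps.

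\subsubsection{Singular Vlasov equations}
The model case is the Vlasov--Benney equation, whose force is $-\nabla_x\rho_f$. It was solved for Penrose stable data by Han-Kwan and Rousset \cite{HKR}. More recently, Bian and Grenier \cite{BG} developed an energy method based on a spectral transform, for a one-dimensional quasineutral problem with one-bump profiles. The multiphasic theory of \cite{BEHK} concerns forces that are one derivative more regular than the moments. These two recent results do not cover \eqref{TS}.

\subsubsection{Ideas that we borrow}
From \cite{HKR} we take the shift of one derivative between $f$ and $\rho_f$, the $L^2$ bound for averaging operators, and the reduction to an operator built on $f^\ini$ whose ellipticity is the Penrose condition. Derivatives of top order are treated as one transport system in \cite{HKR,EHK}. The straightening change of variable is a variant of those in \cite{HKNR,EHK}. That $\alpha\varrho$ obeys an estimate without loss is noted in \cite[Remark 2.5]{EHK}; there it serves for the coefficients of the momentum equation and for the regularized problem.

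The Laplace transform treatment of the Volterra equation is classical \cite{Pen,MV}, and so is the Fourier expansion of a symbol in the space variable \cite{KN}. Our iteration is the chord, or simplified Newton, method. A fixed point on the density which inverts the linearized operator is used near homogeneous equilibria of a non-singular equation in \cite{HNX}. Everything we need is proved below, apart from textbook results that are stated where they are used.

\subsection{Strategy of the proof}
The first point is that no evolution equation for $\varrho$ is needed. The function $n=\alpha\varrho$ solves a continuity equation driven by $u$ alone, so viscosity bounds it in $L^\infty_TH^m$. The density is then given by the formula
\[
\varrho=\frac{n}{1-\rho_f}.
\]
Thus $m$ derivatives of $\varrho$ cost only $m$ derivatives of $\rho_f$, and remainders in $L^2_TL^2$ are enough.

The second point is to iterate on the pressure. Given a trial pressure $q$ and a trial velocity $u$, we solve two linear transport equations for $f$ and $n$, and compute $\varrho$. We want $q=p(\varrho)$. The map $q\mapsto p(\varrho)$ need not be a contraction, even in short time. However, it differs by $O(\sqrt T)$ from the fixed linear operator
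\begin{equation}\label{defK}
\mathrm Kq(t,x)=a^\ini(x)\int_0^t\!\!\int_{\R^d}\nabla_xq(s,x-(t-s)v)\cdot\nabla_vf^\ini(x,v)\dd v\dd s,
\qquad a^\ini=\frac{p'(\varrho^\ini)\varrho^\ini}{1-\rho_{f^\ini}}.
\end{equation}
The Penrose condition makes $\Id-\mathrm K$ invertible. We may therefore rewrite $q=p(\varrho)$ as
\[
q=(\Id-\mathrm K)^{-1}\big(p(\varrho)-\mathrm Kq\big),
\]
and the right-hand side is now a contraction. This gives existence and uniqueness together.

\textbf{Section \ref{S2}} sets up the iteration. \textbf{Sections \ref{S3}} and \textbf{\ref{S4}} provide the estimates on trajectories and on averaging operators. They are combined in \textbf{Section \ref{S5}} into one lemma, which handles both derivatives and differences of the moments. In \textbf{Section \ref{S6}} we compare $p(\varrho)$ with $\mathrm Kq$ and invert $\Id-\mathrm K$. \textbf{Section \ref{S7}} concludes. The standard Sobolev inequalities are listed in \textbf{Appendix \ref{App}}.

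\section{Preliminaries}\label{S2}

From now on we assume \eqref{data} and $\eqref{OP}_{c_0}$ for some $c_0\in(0,1)$, with
\[
m\geq2d+7,\qquad r\geq d+3,\qquad 0<T\leq1 .
\]
The additional derivative in Theorem \ref{main} is used only at the end of Section \ref{Suniq}. Constants in $\lesssim$ and $O(\cdot)$ may depend on $d,m,r,p,c_0$ and the initial data, but never on $T$. We always take $T$ below a threshold depending on the same quantities. Set
\[
n^\ini=(1-\rho_{f^\ini})\varrho^\ini,\qquad\nu=1/n^\ini .
\]
By Appendix \ref{App}, the functions $n^\ini$, $\nu$ and $a^\ini$ belong to $H^m$. The first two are positive.

\subsection{Energy estimates}
For $E\in L^1_TW^{1,\infty}$, let
\[
\mathcal T_E=\partial_t+v\cdot\nabla_x+(E-v)\cdot\nabla_v .
\]
The Vlasov equation with force $E-v$ reads $\mathcal T_Ef=d\,f$. Let $s\mapsto Z^{s;t}=(X^{s;t},V^{s;t})$ be the flow of the field $(v,E-v)$, with $Z^{t;t}=\mathrm{id}$. Its Jacobian is $e^{d(t-s)}$, and $|V^{s;t}-e^{t-s}v|\leq e\|E\|_{L^1_TL^\infty}$. Hence composition with $Z^{s;t}$ is bounded on $\HH^0_r$, with a norm controlled by $\|E\|_{L^1_TL^\infty}$.

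By the method of characteristics, for $g(0)\in\HH^0_r$ and $h\in L^1_T\HH^0_r$ the equation $\mathcal T_Eg=h$ has a unique solution in $L^\infty_T\HH^0_r$. It belongs to $\mathscr C([0,T];\HH^0_r)$ and is given by
\begin{equation}\label{duhamel}
g(t)=g(0)\circ Z^{0;t}+\int_0^th(s)\circ Z^{s;t}\dd s .
\end{equation}

\begin{lem}\label{transport}
\emph{(i)} Let $j\in\{m-1,m\}$ and $E\in L^1_TH^j$. The solution of $\mathcal T_Ef=d\,f$, $f(0)=f^\ini$, is nonnegative, belongs to $\mathscr C([0,T];\HH^j_r)$, and
\[
\|f\|_{L^\infty_T\HH^j_r}\leq\|f^\ini\|_{\HH^j_r}\exp\big(CT+C\|E\|_{L^1_TH^j}\big).
\]
\emph{(ii)} Let $u\in L^1_TH^{m+1}$. The solution of $\partial_tn+\dv(nu)=0$, $n(0)=n^\ini$, is positive, belongs to $\mathscr C([0,T];H^m)$, and
\[
\|n\|_{L^\infty_TH^m}\leq\|n^\ini\|_{H^m}\exp\big(C\|u\|_{L^1_TH^{m+1}}\big).
\]
\end{lem}

\begin{proof}
Signs are preserved along characteristics. With $(\mathbf e_i)$ the canonical basis, the Leibniz rule gives
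\begin{multline}\label{commut}
\mathcal T_E\,\partial_x^I\partial_v^Jf=(d+|J|)\,\partial_x^I\partial_v^Jf-\sum_{i=1}^dJ_i\,\partial_x^{I+\mathbf e_i}\partial_v^{J-\mathbf e_i}f\\
-\sum_{0<\mu\leq I}\binom I\mu\partial_x^\mu E\cdot\nabla_v\partial_x^{I-\mu}\partial_v^Jf .
\end{multline}
Let $|I|+|J|\leq j$. By \eqref{Aprod} with exponents $(j-|\mu|,|\mu|-1)$, the right-hand side is bounded in $\HH^0_r$ by $C(1+\|E\|_{H^j})\|f\|_{\HH^j_r}$. We also have $|\mathcal T_E\la v\ra^{2r}|\leq C(1+|E|)\la v\ra^{2r}$. For smooth $E$ and $f^\ini\in\mathscr C_c^\infty$, multiplication by $\la v\ra^{2r}\partial_x^I\partial_v^Jf$ and Gr\"onwall's lemma give the bound. The general case follows by approximation and weak limits. Continuity in time follows by applying \eqref{duhamel} to \eqref{commut}.

The proof of (ii) is the same. Indeed, for $|I|\leq m$, \eqref{Aprod} bounds
\[
(\partial_t+u\cdot\nabla)\partial^In=-[\partial^I,u\cdot\nabla]n-\partial^I(n\dv u)
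\]
in $L^2$ by $C\|u\|_{H^{m+1}}\|n\|_{H^m}$.
\end{proof}

For the velocity we use the spaces $Y^j=L^\infty_TH^j\cap L^2_TH^{j+1}$.

\begin{lem}\label{lame}
For $w(0)\in H^m$ and $h\in L^2_TH^{m-1}$, the equation $\partial_tw-\nu\mathsf Lw=h$ has a unique solution $w\in\mathscr C([0,T];H^m)\cap L^2_TH^{m+1}$. For $j\in\{0,m\}$ and any splitting $h=h_1+h_2$,
\[
\|w\|_{Y^j}\lesssim\|w(0)\|_{H^j}+\|h_1\|_{L^2_TH^{j-1}}+\|h_2\|_{L^1_TH^j}.
\]
\end{lem}

\begin{proof}
The difference between $\nu\mathsf Lw$ and $\dv(\nu\nabla w)+\nabla(\nu\dv w)$ is bilinear in $(\nabla\nu,\nabla w)$, so it is $O(\|w\|_{H^j})$ in $H^{j-1}$. By \eqref{Aprod}, $\|[\partial^I,\nu]\nabla w\|_{L^2}\lesssim\|w\|_{H^j}$ for $|I|\leq j$. Integrating by parts,
\[
-\la\nu\mathsf Lw,w\ra_{H^j}\geq(\min\nu)\|\nabla w\|_{H^j}^2-C\|w\|_{H^j}\|w\|_{H^{j+1}}\geq C^{-1}\|w\|_{H^{j+1}}^2-C\|w\|_{H^j}^2 .
\]
We use the theorem of J.-L. Lions \cite[Theorem 10.9]{Bre}. Let $V\subset H\subset V'$ be a Hilbert triple, and let $A:V\to V'$ be bounded with $\la Aw,w\ra\geq C^{-1}\|w\|_V^2-C\|w\|_H^2$. Then $w'+Aw=h\in L^2_TV'$, with $w(0)\in H$, has a unique solution in $\mathscr C([0,T];H)\cap L^2_TV$. The choice $V=H^{m+1}$, $H=H^m$ gives the first claim. For the estimate, take the $H^j$ scalar product of the equation with $w$ and use the inequalities of Young and Gr\"onwall.
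\end{proof}

\subsection{Setup of the fixed point}\label{setup}
Let $u_*$ solve $\partial_tu_*=\nu\mathsf Lu_*$ with $u_*(0)=u^\ini$, and let
\[
\BB=\big\{(q,u):\ \|q\|_{L^2_TH^m}\leq1,\ \ \|u-u_*\|_{Y^m}\leq1\big\},
\]
where $q$ takes values in $\R$ and $u$ in $\R^d$. To $(q,u)\in\BB$ we associate the field $E=u-\nabla q$, and the functions $f$ and $n$ of Lemma \ref{transport}. All the estimates below are uniform on $\BB$. We have
\begin{gather}
\|u\|_{Y^m}+\|E\|_{L^2_TH^{m-1}}+\|f\|_{L^\infty_T\HH^{m-1}_r}+\|n\|_{L^\infty_TH^m}\lesssim1,\label{bounded}\\
\|f-f^\ini\|_{L^\infty_T\HH^{m-2}_{r-1}}+\|n-n^\ini\|_{L^\infty_TH^{m-1}}\lesssim\sqrt T.\label{close}
\end{gather}
The first line comes from Lemmas \ref{transport} and \ref{lame}. Through the equations, it bounds $\partial_tf$ in $L^2_T\HH^{m-2}_{r-1}$ and $\partial_tn$ in $L^2_TH^{m-1}$, which gives the second line. By \eqref{Aemb} and our assumptions on $m$ and $r$,
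\begin{equation}\label{closesup}
|\nabla_vf^\ini|_{d+4,d+3}\lesssim1,\qquad\sup_{t\leq T}|\nabla_vf(t)-\nabla_vf^\ini|_{d+3,d+2}\lesssim\sqrt T .
\end{equation}
Moreover, $(n,\rho_f)=(n^\ini,\rho_{f^\ini})+O(\sqrt T)$ uniformly in $(t,x)$. For small $T$, the pair $(n,\rho_f)$ therefore takes its values in a fixed compact rectangle $\mathsf R\subset(0,\infty)\times(-\infty,1)$, and we can define
\[
\varrho=\frac n{1-\rho_f}>0 .
\]

For two elements $(q_1,u_1)$ and $(q_2,u_2)$ of $\BB$, we write $\delta q=q_1-q_2$, $\delta f=f_1-f_2$, and so on. Their distance is defined as
\[
\dist=\|\delta q\|_{L^2_TL^2}+\|\delta u\|_{Y^0}.
\]
The set $\BB$ is complete for this distance, by weak-$*$ lower semicontinuity of the norms that define it. The $L^2$ estimate for $\partial_t\delta n+\dv(u_1\delta n)=-\dv(n_2\delta u)$ gives
\begin{equation}\label{deltan}
\|\delta n\|_{L^\infty_TL^2}\lesssim\|\delta u\|_{L^1_TH^1}\leq\sqrt T\,\dist .
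\end{equation}

\section{Trajectories and straightening change of variable}\label{S3}

Here $x$ is lifted to $\R^d$. We say that a $\mathscr C^{d+4}$ map $\Phi:\R^{2d}\to\R^{2d}$ is \emph{close to the identity} if $\Phi-\mathrm{id}$ is periodic in $x$ and
\[
|\Phi(x,v)-(x,v)|\lesssim\sqrt T\la v\ra,\qquad|\mathrm D\Phi-\Id|_{d+3,0}\lesssim\sqrt T .
\]
The factor $\la v\ra$ allows us to treat friction as a perturbation of free transport.

\begin{lem}\label{nearid}
Let $\Phi$ be close to the identity. For small $T$, it is a diffeomorphism whose inverse is close to the identity, and $|\det\mathrm D\Phi-1|_{d+3,0}\lesssim\sqrt T$. For $0\leq\sigma\leq d+2$ and all functions $H,H_0$,
\begin{equation}\label{compose}
|H\circ\Phi-H_0|_{d+3,\sigma}\lesssim|H-H_0|_{d+3,\sigma}+\sqrt T\,|H_0|_{d+4,\sigma+1}.
\end{equation}
\end{lem}

\begin{proof}
For small $T$, the map $\Phi-\mathrm{id}$ is $\frac12$-Lipschitz, so $\Phi$ is a diffeomorphism. Also, the velocity weight stays comparable to $\la v\ra$ on the segment from $(x,v)$ to $\Phi(x,v)$. The bounds on the inverse follow from
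\[
\Phi^{-1}-\mathrm{id}=(\mathrm{id}-\Phi)\circ\Phi^{-1},\qquad\mathrm D(\Phi^{-1})=(\mathrm D\Phi)^{-1}\circ\Phi^{-1},
\]
by induction on the number of derivatives. The bound on the determinant holds because it is a polynomial in $\mathrm D\Phi$.

For $|\beta|\leq d+3$, the chain rule gives
\[
\partial^\beta(H\circ\Phi)=(\partial^\beta H)\circ\Phi+O\big(\sqrt T\la v\ra^{-\sigma}|H|_{d+3,\sigma}\big).
\]
Applied to $H-H_0$, this bounds $(H-H_0)\circ\Phi$ by the first term in \eqref{compose}. Applied to $H_0$, it bounds $H_0\circ\Phi-H_0$ by the second term, since the mean value inequality gives
\[
|(\partial^\beta H_0)\circ\Phi-\partial^\beta H_0|\lesssim\sqrt T\la v\ra^{-\sigma}|H_0|_{d+4,\sigma+1}.\qedhere
\]
\end{proof}

\begin{lem}\label{straight}
Let $(q,u)\in\BB$ and $0\leq s<t\leq T$. The flow $Z^{s;t}$ is close to the identity. There is also a map $\Psi^{s;t}(x,w)=(x,\psi^{s;t}(x,w))$, close to the identity, such that
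\[
X^{s;t}\circ\Psi^{s;t}(x,w)=x-(t-s)w .
\]
The constants do not depend on $s$ and $t$.
\end{lem}

\begin{proof}
Let $b=(v,E-v)$. Since $H^{m-1}\subset\mathscr C^{d+4}$, \eqref{bounded} gives
\[
\int_0^T\big(\|E\|_{L^\infty}+|\mathrm Db|_{d+3,0}\big)\dd s\lesssim\sqrt T .
\]
As $|V^{s;t}|\lesssim\la v\ra$, we get $|Z^{s;t}-\mathrm{id}|\lesssim\sqrt T\la v\ra$. Gr\"onwall's lemma for $\partial_s\mathrm DZ=\mathrm Db(s,Z)\mathrm DZ$ gives $\mathrm DZ=\Id+O(\sqrt T)$.

For $2\leq|\beta|\leq d+4$, the derivative $\partial^\beta Z$ vanishes at $s=t$ and solves the same linear equation with a source. Each term of the source is a derivative of $\mathrm Db$ of order at most $d+3$, multiplied by derivatives of $Z$ of orders between $1$ and $|\beta|-1$. By induction, $\partial^\beta Z=O(\sqrt T)$. Thus $Z^{s;t}$ is close to the identity.

Next, $X^{s;t}=x-(t-s)W$, where
\[
W(x,v)=\frac1{t-s}\int_s^tV^{\tau;t}(x,v)\dd\tau
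\]
is the mean velocity. The map $(x,v)\mapsto(x,W)$ is an average of maps close to the identity, so it is close to the identity. We take for $\Psi^{s;t}$ its inverse.
\end{proof}

\section{Averaging operators}\label{S4}

For a vector field $G(t,s,x,v)$ and $\phi\in L^2_TH^1$, let
\[
\mathrm K_G\phi(t,x)=\int_0^t\!\!\int_{\R^d}\nabla_x\phi(s,x-(t-s)v)\cdot G(t,s,x,v)\dd v\dd s .
\]
Minkowski's inequality gives
\begin{equation}\label{crude}
\|\mathrm K_G\phi\|_{L^2_TL^2}\lesssim T\sup_{s,t}|G(t,s)|_{0,d+1}\,\|\phi\|_{L^2_TH^1}.
\end{equation}
We write $\|\cdot\|$ for the operator norm on $L^2_TL^2$, and $e_\ell$ for multiplication by $e^{i\ell\cdot x}$, $\ell\in\Z^d$. The first estimate of the next lemma is, up to the choice of norm, due to Han-Kwan and Rousset \cite{HKR}.

\begin{lem}\label{averaging}
The operator $\mathrm K_G$ extends to $L^2_TL^2$, with
\begin{equation}\label{KG}
\|\mathrm K_G\|\lesssim\sup_{s,t}|G(t,s)|_{d+3,d+1}.
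\end{equation}
If $G$ depends on $v$ only, then
\begin{equation}\label{Kv}
\|\mathrm K_G\|\lesssim|G|_{2,d+1},\qquad\|[\mathrm K_G,e_\ell]\|\lesssim T|\ell|\,|G|_{1,d+2}.
\end{equation}
\end{lem}

\begin{proof}
Let hats denote Fourier transforms in $x$, or in $(x,v)$. Then
\begin{equation}\label{fourier}
\widehat{\mathrm K_G\phi}(t,k')=\sum_{k+\ell=k'}\int_0^tik\cdot\widehat G\big(t,s,\ell,(t-s)k\big)\,\widehat\phi(s,k)\dd s .
\end{equation}
Integration by parts gives $|\widehat G(t,s,\ell,\xi)|\lesssim\la\ell\ra^{-d-1}\la\xi\ra^{-2}|G(t,s)|_{d+3,d+1}$. Moreover,
\begin{equation}\label{mixing}
\int_0^\infty|k|\,\la sk\ra^{-2}\dd s\leq\frac\pi2 .
\end{equation}
So \eqref{KG} follows from Young's convolution inequality, applied on $\Z^d$ and then in time.

If $G=G(v)$, then $\mathrm K_G$ acts on the mode $k$ as convolution in time with
\[
\kappa_k(s)=ik\cdot\mathcal F_vG(sk),\qquad s>0 .
\]
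By \eqref{mixing}, $\|\kappa_k\|_{L^1(0,\infty)}\lesssim|G|_{2,d+1}$, which is the first bound in \eqref{Kv}. The operator $e_{-\ell}[\mathrm K_G,e_\ell]$ acts on the mode $k$ as convolution with $\kappa_{k+\ell}-\kappa_k$. Now $\kappa_k(s)=s^{-1}\mathcal F_v(\dv_vG)(sk)$, and $\mathcal F_v(\dv_vG)$ is Lipschitz with constant $O(|G|_{1,d+2})$. Hence $|\kappa_{k+\ell}-\kappa_k|\lesssim|\ell|\,|G|_{1,d+2}$, and we integrate over $(0,T)$.
\end{proof}

The operator \eqref{defK} is $\mathrm K=\mathrm K_{G^\ini}$, with $G^\ini=\nabla_v(a^\ini f^\ini)$. Since $a^\ini f^\ini\in\HH^m_r$, \eqref{Aemb} gives
\begin{equation}\label{Gin}
|G^\ini|_{d+5,d+3}\lesssim1 .
\end{equation}

\begin{lem}\label{Kcommut}
Let $\chi(D)$ be either $\la D\ra^m=(1-\Delta_x)^{m/2}$ or $\partial_x^I$ with $|I|=m$. Then
\[
\|[\chi(D),\mathrm K]\phi\|_{L^2_TL^2}\lesssim T\|\phi\|_{L^2_TH^m}.
\]
In particular, $\mathrm K$ is bounded on $L^2_TH^m$.
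\end{lem}

\begin{proof}
The commutator is given by \eqref{fourier} with the extra factor $\chi(k+\ell)-\chi(k)$, which is $O(|\ell|\la k\ra^{m-1}+|\ell|^m)$. With the first of these two terms we use $|\widehat{G^\ini}(\ell,\xi)|\lesssim\la\ell\ra^{-d-2}$. With the second we use $|\widehat{G^\ini}(\ell,\xi)|\leq|\xi|\,b_\ell$, where $b_\ell$ is the $L^1_v$ norm of the $\ell$-th Fourier coefficient of $a^\ini f^\ini$. By the Cauchy--Schwarz inequality in $v$,
\[
\sum_\ell|\ell|^{2m}b_\ell^2\lesssim\|a^\ini f^\ini\|_{\HH^m_r}^2\lesssim1 .
\]
The coefficient of index $k'$ of $[\chi(D),\mathrm K]\phi(t)$ is thus bounded by a constant times
\[
\int_0^t\sum_{k+\ell=k'}\Big(\la\ell\ra^{-d-1}\la k\ra^m+|\ell|^mb_\ell\,|k|^2\Big)|\widehat\phi(s,k)|\dd s .
\]
We have $\sum_k|k|^2|\widehat\phi(s,k)|\lesssim\|\phi(s)\|_{H^m}$. By Young's inequality, the $\ell^2$ norm in $k'$ is at most $C\int_0^t\|\phi(s)\|_{H^m}\dd s$, and the claim follows.
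\end{proof}

\section{Analysis of the kinetic moments}\label{S5}

The next lemma says that, in short time, moments respond to a potential force as they would under free transport around $f^\ini$.

\begin{lem}\label{response}
Let $E$ and $f'$ be associated with two elements of $\BB$, possibly different. Let $g=(g_i)$ be a finite family in $\mathscr C([0,T];\HH^0_r)$ such that
\begin{equation}\label{linsys}
\mathcal T_Eg_i=\sum_jM_{ij}(t,x)\,g_j+\nabla_x\phi_i\cdot\nabla_vf'+h_i,
\end{equation}
where $\|M\|_{L^1_T\mathscr C^{d+3}}\lesssim\sqrt T$, $\phi\in L^2_TH^1$ and $h\in L^1_T\HH^0_r$. Then, for $\omega\in\{1,v_1,\dots,v_d\}$,
\[
\Big\|\int_{\R^d}\omega g_i\dd v-\mathrm K_{\omega\nabla_vf^\ini}\phi_i\Big\|_{L^2_TL^2}
\lesssim\sqrt T\Big(\|\phi\|_{L^2_TL^2}+\|g(0)\|_{\HH^0_r}+\|h\|_{L^1_T\HH^0_r}\Big).
\]
\end{lem}

\begin{proof}
Define the matrix $N^{s;t}(x,v)$ by
\[
\partial_sN^{s;t}=-N^{s;t}M(s,X^{s;t}),\qquad N^{t;t}=\Id .
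\]
Lemma \ref{straight} and \eqref{compose} with $H_0=0$ give $|M(s,X^{s;t})|_{d+3,0}\lesssim\|M(s)\|_{\mathscr C^{d+3}}$. By Gr\"onwall's lemma,
\begin{equation}\label{resolvent}
|N^{s;t}-\Id|_{d+3,0}\lesssim\sqrt T .
\end{equation}
Integrating the derivative of $s\mapsto N^{s;t}\,(g(s)\circ Z^{s;t})$, we obtain
\[
g(t)=N^{0;t}\big(g(0)\circ Z^{0;t}\big)+\int_0^tN^{s;t}\big(h(s)\circ Z^{s;t}\big)\dd s
+\int_0^tN^{s;t}\big((\nabla_x\phi\cdot\nabla_vf')(s)\circ Z^{s;t}\big)\dd s .
\]
The first two terms are bounded in $L^\infty_T\HH^0_r$ by $C(\|g(0)\|_{\HH^0_r}+\|h\|_{L^1_T\HH^0_r})$. By \eqref{Amom}, their moments obey the same bound in $L^\infty_TL^2$, and so gain a factor $\sqrt T$ in $L^2_TL^2$.

In the moment of the last term we substitute $v=\psi^{s;t}(x,w)$. By Lemma \ref{straight}, its $i$-th component becomes exactly $\sum_j\mathrm K_{G_{ij}}\phi_j$, where
\[
G_{ij}(t,s)=\Big(\big[\omega\,N_{ij}^{s;t}\;(\nabla_vf'(s))\circ Z^{s;t}\big]\circ\Psi^{s;t}\Big)\det\mathrm D\Psi^{s;t}.
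\]
By \eqref{closesup} and \eqref{compose} with $\sigma=d+2$,
\[
\big|(\nabla_vf'(s))\circ Z^{s;t}-\nabla_vf^\ini\big|_{d+3,d+2}\lesssim\sqrt T .
\]
In view of \eqref{resolvent}, the square bracket therefore differs from $H_0=\mathbf 1_{i=j}\,\omega\nabla_vf^\ini$ by $O(\sqrt T)$ in the norm $|\cdot|_{d+3,d+1}$. Since $|H_0|_{d+4,d+2}\lesssim1$, Lemma \ref{nearid} with $\Phi=\Psi^{s;t}$ and $\sigma=d+1$ gives
\[
\sup_{s,t}\big|G_{ij}(t,s)-\mathbf 1_{i=j}\,\omega\nabla_vf^\ini\big|_{d+3,d+1}\lesssim\sqrt T .
\]
We conclude by applying \eqref{KG} to this difference.
\end{proof}

\begin{propo}\label{moments}
On $\BB$ we have, for $|I|=m$,
\begin{align}
\|\delta\rho_f-\mathrm K_{\nabla_vf^\ini}\delta q\|_{L^2_TL^2}&\lesssim\sqrt T\,\dist,
&\|\delta\rho_f\|_{L^2_TL^2}+\|\delta j_f\|_{L^2_TL^2}&\lesssim\dist,\label{momlow}\\
\|\partial_x^I\rho_f-\mathrm K_{\nabla_vf^\ini}\partial_x^Iq\|_{L^2_TL^2}&\lesssim\sqrt T,
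&\|\rho_f\|_{L^2_TH^m}&\lesssim1.\label{momhigh}
\end{align}
\end{propo}

\begin{proof}
\emph{Differences.} We have $\delta f(0)=0$ and
\[
\mathcal T_{E_1}\delta f=d\,\delta f+\nabla_x\delta q\cdot\nabla_vf_2-\delta u\cdot\nabla_vf_2 .
\]
The last term is $O(\dist)$ in $L^1_T\HH^0_r$, by \eqref{Aprod} and \eqref{bounded}. Lemma \ref{response} and \eqref{KG} give \eqref{momlow}.

\emph{Derivatives.} Suppose first that $q\in L^2_TH^{m+1}$. Then $f\in\mathscr C([0,T];\HH^m_r)$ by Lemma \ref{transport}; we use this only qualitatively. We claim that the family $g=(\partial_x^I\partial_v^Jf)_{|I|+|J|=m}$ solves a system of the form \eqref{linsys}, with $f'=f$. Indeed, the terms on the right of \eqref{commut} are of three kinds.
\begin{itemize}
\item The first two terms, and those with $|\mu|=1$, are linear combinations of components of $g$. Their coefficients are constants or multiples of first derivatives of $E$. They form $Mg$, and $\|M\|_{L^1_T\mathscr C^{d+3}}\lesssim\sqrt T$ by \eqref{bounded}.
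\item The terms with $2\leq|\mu|\leq m-1$ go into $h$. By \eqref{Aprod} with exponents $(m-1-|\mu|,|\mu|-2)$, they are bounded in $\HH^0_r$ by $C\|E\|_{H^{m-1}}\|f\|_{\HH^{m-1}_r}$.
\item The case $|\mu|=m$ occurs only for $\mu=I$ and $J=0$. The term is then $\nabla_x\partial_x^Iq\cdot\nabla_vf-\partial_x^Iu\cdot\nabla_vf$. Its second part goes into $h$, and is bounded in $\HH^0_r$ by $C\|u\|_{H^m}\|f\|_{\HH^{m-1}_r}$.
\end{itemize}
Thus $\phi_{(I,0)}=\partial_x^Iq$, the other components of $\phi$ vanish, and
\[
\|\phi\|_{L^2_TL^2}+\|g(0)\|_{\HH^0_r}+\|h\|_{L^1_T\HH^0_r}\lesssim1 .
\]
Lemma \ref{response} gives the first estimate in \eqref{momhigh}.

For general $q$, apply this to the truncations $q_R=\mathbf 1_{|D|\leq R}\,q$. We have $(q_R,u)\in\BB$ and $q_R\to q$ in $L^2_TH^m$. By \eqref{momlow}, the corresponding densities converge to $\rho_f$ in $L^2_TL^2$. The estimate passes to the limit by \eqref{KG} and weak lower semicontinuity. The second estimate in \eqref{momhigh} follows from the first, \eqref{KG} and \eqref{bounded}.
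\end{proof}

\section{Analysis of the fluid pressure}\label{S6}

\subsection{Linearization of the pressure}
\begin{propo}\label{pressure}
On $\BB$ we have
\[
\|p(\varrho)-\mathrm Kq\|_{L^2_TH^m}\lesssim\sqrt T,\qquad\|\delta[p(\varrho)]-\mathrm K\delta q\|_{L^2_TL^2}\lesssim\sqrt T\,\dist .
\]
\end{propo}

\begin{proof}
Write $p(\varrho)=F(n,\rho_f)$, where $F(n,\rho)=p(n/(1-\rho))$ is smooth near $\mathsf R$. Then, uniformly in $(t,x)$,
\begin{equation}\label{aclose}
\partial_\rho F(n,\rho_f)=\frac{p'(\varrho)\varrho}{1-\rho_f}=a^\ini+O(\sqrt T).
\end{equation}
Let $|I|=m$. Recall that $n$ is bounded in $L^\infty_TH^m$ and $\rho_f$ in $L^\infty_TH^{m-1}$. By \eqref{Achain}, the function $\partial^I[p(\varrho)]-\partial_\rho F(n,\rho_f)\,\partial^I\rho_f$ is bounded in $L^\infty_TL^2$. Using \eqref{aclose}, \eqref{momhigh} and Lemma \ref{Kcommut}, we obtain in $L^2_TL^2$
\[
\partial^I[p(\varrho)]=a^\ini\partial^I\rho_f+O(\sqrt T)=\mathrm K\partial^Iq+O(\sqrt T)=\partial^I\mathrm Kq+O(\sqrt T).
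\]
Both $p(\varrho)$ and $\mathrm Kq$ are themselves $O(\sqrt T)$ in $L^2_TL^2$: the first is a bounded function, and the second is covered by \eqref{crude}. This proves the first estimate.

For the second, the mean value formula on $\mathsf R$ gives the pointwise bound
\[
\big|\delta[p(\varrho)]-a^\ini\delta\rho_f\big|\lesssim|\delta n|+\sqrt T\,|\delta\rho_f| .
\]
We conclude by \eqref{deltan} and \eqref{momlow}.
\end{proof}

\subsection{Inversion under the Penrose condition}
The construction uses the stability assumption only in the following statement.

\begin{propo}\label{invert}
For small $T$, the operator $\Id-\mathrm K$ is invertible on $L^2_TL^2$ and on $L^2_TH^m$. The norms of the inverse are bounded independently of $T$.
\end{propo}

\begin{proof}
\textbf{Step 1: frozen coefficients.} For $y\in\T^d$, let $A(y)=\Id-\mathrm K_{G^\ini(y,\cdot)}$. This operator is the identity on the mode $k=0$. On a mode $k\neq0$, it is the Volterra operator
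\[
\phi\mapsto\phi-\int_0^t\kappa(t-s)\phi(s)\dd s,\qquad\kappa(s)=ik\cdot\mathcal F_vG^\ini(y,sk).
\]
The kernel $\kappa$ is bounded and integrable on $(0,\infty)$, and its Laplace transform is $\mathscr L\kappa(z)=\mathcal P_{f^\ini,\varrho^\ini}(y,z,k)$. By Gr\"onwall's lemma, the Volterra operator is injective on $L^2(0,T)$.

The Paley--Wiener theorem \cite[Theorem 19.2]{Rud} states that $\mathscr L$ is an isometry from $L^2(0,\infty)$ onto the space of holomorphic functions $U$ on $\{\operatorname{Re}z>0\}$ whose squared norm $\sup_{\gamma>0}\frac1{2\pi}\int_\R|U(\gamma+i\tau)|^2\dd\tau$ is finite. Let $g\in L^2(0,T)$, extended by zero. By $\eqref{OP}_{c_0}$,
\[
\frac{\mathscr Lg}{1-\mathscr L\kappa}=\mathscr L\phi\qquad\text{for some $\phi$ with }\|\phi\|_{L^2(0,\infty)}\leq c_0^{-1}\|g\|_{L^2(0,T)} .
\]
This $\phi$ solves the Volterra equation with right-hand side $g$. Hence $B(y)=A(y)^{-1}$ exists on $L^2_TL^2$, and $\|B(y)\|\leq c_0^{-1}$.

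\textbf{Step 2: variable coefficients.} By \eqref{Gin} and \eqref{Kv}, the map $y\mapsto A(y)$ is $\mathscr C^{d+1}$ in operator norm, with bounds independent of $T$. By Step 1, the same is true of $y\mapsto B(y)$. Their Fourier coefficients in $y$ thus satisfy
\[
\|A_j\|+\|B_j\|\lesssim\la j\ra^{-d-1},\qquad j\in\Z^d .
\]
By \eqref{Kv}, both $[A(y),e_\ell]$ and $[B(y),e_\ell]=-B(y)[A(y),e_\ell]B(y)$ have norm $O(T|\ell|)$, uniformly in $y$. Therefore
\[
\|[A_j,e_\ell]\|+\|[B_j,e_\ell]\|\lesssim\min\big(T|\ell|,\la j\ra^{-d-1}\big).
\]
Let $\mathbf A=\sum_je_jA_j$ and $\mathbf B=\sum_je_jB_j$. Both have norm $O(1)$. Expanding $G^\ini$ in Fourier series in $x$ shows that $\mathbf A=\Id-\mathrm K$. We compute
\[
\mathbf A\mathbf B=\sum_{j,\ell}e_{j+\ell}A_jB_\ell+\sum_{j,\ell}e_j[A_j,e_\ell]B_\ell .
\]
The first sum is $\Id$, because $\sum_{j+\ell=k}A_jB_\ell$ is the $k$-th Fourier coefficient of $A(y)B(y)=\Id$. The norm of the second sum is at most
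\[
C\sum_{j,\ell}\min\big(T|\ell|,\la j\ra^{-d-1}\big)\la\ell\ra^{-d-1},
\]
which tends to $0$ with $T$ by dominated convergence. The same computation applies to $\mathbf B\mathbf A$. For small $T$, both products are within $\frac12$ of $\Id$. So $\mathbf A$ is invertible on $L^2_TL^2$, and $\|\mathbf A^{-1}\|\leq2\|\mathbf B\|\lesssim1$.

\textbf{Step 3: higher regularity.} By Lemma \ref{Kcommut}, $\|\la D\ra^m\mathbf A\la D\ra^{-m}-\mathbf A\|\lesssim T$. For small $T$, the conjugated operator is therefore invertible on $L^2_TL^2$, with a uniform bound. This is the claim on $L^2_TH^m$.
\end{proof}

The two inverses agree on $L^2_TH^m$ by injectivity. They preserve real-valued functions, because $\mathrm K$ does.

\section{End of the proof}\label{S7}

\subsection{The contraction}
For $(q,u)\in\BB$, with $f$, $n$, $\varrho$ as in Section \ref{setup}, define $\Gamma(q,u)=(\tilde q,\tilde u)$ by
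\begin{gather*}
\tilde q=(\Id-\mathrm K)^{-1}\big(p(\varrho)-\mathrm Kq\big),\qquad\partial_t\tilde u-\nu\mathsf L\tilde u=S,\qquad\tilde u(0)=u^\ini,\\
S=\Big(\frac1n-\nu\Big)\mathsf Lu-\frac{1-\rho_f}n\nabla\tilde q-u\cdot\nabla u+\frac{j_f-\rho_fu}n .
\end{gather*}
Note that $S$ contains the updated pressure $\tilde q$.

\begin{propo}\label{contraction}
For all sufficiently small $T$, the map $\Gamma$ is a contraction of $\BB$ into itself.
\end{propo}

\begin{proof}
Propositions \ref{pressure} and \ref{invert} give
\begin{equation}\label{qtilde}
\|\tilde q\|_{L^2_TH^m}\lesssim\sqrt T,\qquad\|\delta\tilde q\|_{L^2_TL^2}\lesssim\sqrt T\,\dist .
\end{equation}
The functions $1/n$, $\rho_f$, $j_f$, $u$ and $\nabla u$ are bounded in the algebra $L^\infty_TH^{m-1}$. By \eqref{close}, $1/n-\nu=\nu(n^\ini-n)/n$ is $O(\sqrt T)$ in this algebra, while $\mathsf Lu$ is bounded in $L^2_TH^{m-1}$. Hence each term of $S$ is $O(\sqrt T)$ in $L^2_TH^{m-1}$. By Lemma \ref{lame}, $\|\tilde u-u_*\|_{Y^m}\lesssim\sqrt T$. Thus $\Gamma(\BB)\subset\BB$ for small $T$.

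For differences, split $\delta S=h_1+h_2$ with
\[
h_1=\Big(\frac1{n_1}-\nu\Big)\mathsf L\delta u-\frac{1-\rho_{f_1}}{n_1}\nabla\delta\tilde q .
\]
Since $\|\phi w\|_{H^{-1}}\lesssim\|\phi\|_{W^{1,\infty}}\|w\|_{H^{-1}}$, we have $\|h_1\|_{L^2_TH^{-1}}\lesssim\sqrt T\,\dist$. As $u_1$ and $u_2$ are bounded in $L^\infty_TW^{2,\infty}$, the other part satisfies the pointwise bound
\[
|h_2|\lesssim\big(1+|\nabla\tilde q_2|\big)\big(|\delta n|+|\delta\rho_f|+|\delta j_f|+|\delta u|+|\nabla\delta u|\big).
\]
The first factor is $O(\sqrt T)$ in $L^2_TL^\infty$, by \eqref{qtilde}. The second is $O(\dist)$ in $L^2_TL^2$, by \eqref{deltan} and \eqref{momlow}. So $\|h_2\|_{L^1_TL^2}\lesssim\sqrt T\,\dist$. Lemma \ref{lame} with $j=0$ and \eqref{qtilde} now give
\[
\|\delta\tilde q\|_{L^2_TL^2}+\|\delta\tilde u\|_{Y^0}\lesssim\sqrt T\,\dist .\qedhere
\]
\end{proof}

\subsection{Existence of a solution}
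Let $(q,u)$ be the fixed point of $\Gamma$. The identity $\tilde q=q$ means that $q=p(\varrho)$. Since $n=\alpha\varrho$, the equations defining $f$ and $n$ are the first two equations of \eqref{TS}. The identity $\tilde u=u$ gives
\[
n(\partial_tu+u\cdot\nabla u)+\alpha\nabla p(\varrho)-\mathsf Lu=j_f-\rho_fu .
\]
Given the continuity equation, this is the third equation of \eqref{TS}.

Lemmas \ref{transport} and \ref{lame} give the regularity of $f$ and $u$ in \eqref{class}. By \eqref{momhigh} and \eqref{Amoser}, $\varrho=n/(1-\rho_f)\in L^2_TH^m$. The initial conditions and the inequalities $f\geq0$, $\rho_f<1$, $\varrho>0$ hold by construction.

Finally, \eqref{mixing}, \eqref{closesup} and \eqref{aclose} give, uniformly in $(t,x,z,k)$,
\[
\big|\mathcal P_{f(t),\varrho(t)}-\mathcal P_{f^\ini,\varrho^\ini}\big|(x,z,k)
\lesssim\Big|\Big(\frac{p'(\varrho)\varrho}{1-\rho_f}\nabla_vf\Big)(t,x,\cdot)-G^\ini(x,\cdot)\Big|_{2,d+1}\lesssim\sqrt T .
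\]
For small $T$ this is at most $c/2$. So whichever of $\eqref{P}_c$ and $\eqref{OP}_c$ holds initially persists on $[0,T]$ with constant $c/2$.

\subsection{Uniqueness of the solution}\label{Suniq}
\textbf{Step 1: short times.} Let $(f,\varrho,u)$ be any solution in the class \eqref{class} with the given data. By uniqueness for the continuity equation, $n=\alpha\varrho$ is the function of Lemma \ref{transport}(ii). In particular, it is positive and belongs to $\mathscr C([0,T];H^m)$.

By continuity, for short times $\varrho=n/(1-\rho_f)$ stays in a compact subset of $(0,\infty)$. Then $q=p(\varrho)\in L^2_TH^m$ by \eqref{Amoser}. Both $\|q\|_{L^2_TH^m}$ and $\|u-u_*\|_{Y^m}$ tend to $0$ with $T$, so $(q,u)\in\BB$ for small $T$.

By uniqueness for the linear transport equations, the functions associated with $(q,u)$ in Section \ref{setup} are $f$, $n$ and $\varrho$ themselves. Hence $\tilde q=q$, and then $\tilde u=u$ by Lemma \ref{lame}. So $(q,u)$ is the fixed point of $\Gamma$. Any two solutions therefore coincide near $t=0$. This holds for every $m\geq2d+7$.

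\textbf{Step 2: continuation.} Now let $m\geq2d+8$. Consider two solutions in the class \eqref{class} on some interval $[0,T]$, with the same data. Suppose that the first satisfies $\rho_f<1$ and \eqref{P} or \eqref{OP} at every time. By continuity, there is a largest $t_0$ such that the two triples $(f,n,u)$ agree on $[0,t_0]$.

Suppose that $t_0<T$. The common state at time $t_0$ satisfies \eqref{data} with $m-1$ in place of $m$, and it satisfies \eqref{OP}. Both solutions belong to the class \eqref{class} with $m-1$ in place of $m$. Since $m-1\geq2d+7$, Step 1 applies from time $t_0$, and the solutions agree slightly beyond $t_0$. This is a contradiction, so $t_0=T$.

In particular, the solution constructed above is the only one in the class \eqref{class}. Theorem \ref{main} is proved. \qed

\appendix
\section{Some classical inequalities on $\T^d$ and $\T^d\times\R^d$}\label{App}

\emph{Products.} Let $s_1,s_2\geq0$ be integers with $s_1+s_2>d/2$. The inequalities of H\"older and Sobolev on $\T^d$ give
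\begin{equation}\label{Aprod}
\|\phi\psi\|_{L^2}\lesssim\|\phi\|_{H^{s_1}}\|\psi\|_{H^{s_2}},\qquad\|\phi g\|_{\HH^0_r}\lesssim\|\phi\|_{H^{s_1}}\|g\|_{\HH^{s_2}_r}.
\end{equation}
The second inequality follows from the first applied to $g(\cdot,v)$ for each $v$. By the Leibniz rule, for $j>d/2$ the space $H^j$ is an algebra and acts boundedly on $\HH^j_r$ by multiplication.

\emph{Moments and pointwise bounds.} The Cauchy--Schwarz inequality in $v$ and the Sobolev embedding in dimension $2d$ give, respectively,
\begin{gather}
\|\rho_g\|_{H^j}+\|j_g\|_{H^j}\lesssim\|g\|_{\HH^j_\sigma}\qquad(\sigma>1+d/2),\label{Amom}\\
|g|_{j,\sigma}\lesssim\|g\|_{\HH^{j+d+1}_\sigma}\qquad(\sigma\geq0).\label{Aemb}
\end{gather}

\emph{Composition.} Let $U$ take its values in a fixed compact set near which $F$ is smooth. Moser's inequality \cite[Chapter 13, \S3]{Tay} reads
\begin{equation}\label{Amoser}
\|F(U)\|_{H^j}\lesssim1+\|U\|_{H^j}.
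\end{equation}
If moreover $U\in H^m$ and $|I|=m>2+d/2$, then
\begin{equation}\label{Achain}
\big\|\partial^I[F(U)]-F'(U)\partial^IU\big\|_{L^2}\lesssim\big(1+\|U\|_{H^{m-1}}\big)^2 .
\end{equation}
To see this, write $\partial^I=\partial^{I'}\partial_i$. The function on the left is $[\partial^{I'},F'(U)]\partial_iU$, a linear combination of the products $\partial^\mu[F'(U)]\,\partial^{I-\mu}U$ with $1\leq|\mu|\leq m-1$. Apply \eqref{Aprod} with exponents $(m-1-|\mu|,|\mu|-1)$, and then \eqref{Amoser}.

\end{document}
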